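\documentclass[aps,onecolumn,showkeys,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Stable naked singularities in Einstein-Maxwell-dilaton theory:\\ positive energy for all multipoles and a nonlinear mass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that four-dimensional Einstein-Maxwell-dilaton theory has asymptotically flat naked singularities of positive mass that are linearly stable. The result covers coupled perturbations of the metric, the dilaton and the gauge field, of every multipole and both parities, that remain small relative to the background at the singularity. It holds for each dilaton coupling $0<a<\sqrt3$, including the string value $a=1$. The solutions are explicit, and their perturbations have a conserved energy that is a sum of squares. We find the exact threshold of stability within the family. For $a=1$ the solutions above the threshold fill the range $4\sqrt3-6<2M^2/Q^2<1$, so they all obey the inequality of the weak gravity conjecture. We also prove a nonlinear inequality for axisymmetric maximal initial data, which shows that each of these solutions is a strict local minimum of the mass, protected by an explicit energy barrier.
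\end{abstract}

\keywords{Cosmic Censorship; Naked Singularities; Stability}

\maketitle

{\it Introduction.-}Weak cosmic censorship \cite{Penrose} asserts that the collapse of generic regular data leaves no singularity visible from infinity. A static naked singularity is a candidate end state only if it is stable, and the classical examples fail this test. The negative mass Schwarzschild and the overcharged Reissner-Nordstr\"om spacetimes have growing modes \cite{Dotti} (see \cite{GHI} for a different boundary condition). Goulart \cite{Goulart} gave explicit naked singularities of positive mass in Einstein-Maxwell-dilaton theory with the string coupling $a=1$. He took the sign of the mass as evidence of stability, and left the question open.

Stability studies of static singularities with scalar fields have dealt with test fields \cite{Sadhu}, axial perturbations \cite{Axial} or radial perturbations \cite{BK,Bronnikov}. The closest earlier work concerns the coupling $a=1/\sqrt3$, where some singular solutions lift to smooth five-dimensional bubbles called topological stars \cite{SM,BH}. Stotyn and Mann \cite{SM} found that the small bubbles locally minimize the mass along a one-parameter family of spherical data. The radial modes and one parity sector were analysed in \cite{DMP1,Bena}, and Dima, Melis and Pani \cite{DMP2} gave numerical evidence of stability in the remaining sector.

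In this paper we prove that linearly stable naked singularities of positive mass exist for every $0<a<\sqrt3$, and in particular in the theory of \cite{Goulart}. We obtain a positive conserved energy for all multipoles, the exact threshold of stability, and a mass bound for deformations of finite size. No higher-dimensional resolution of the singularity is used. The backgrounds belong to the known static family \cite{Static}; the new results are the two theorems about them. We use the maximal-isothermal gauge, in which Dain and Gentile de Austria \cite{DG} found a positive energy for extreme Kerr (see also \cite{Gudapati}), and Brill's mass integral \cite{Brill}, which was applied to data with a rod on the axis in \cite{Rod}. The main new step is to show that the size of the singularity is the only variable that can lower the energy, and to compute its contribution exactly.

{\it Einstein-Maxwell-dilaton theory.-}With $G_N=1$, the action is
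\be S=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R-2\partial_\mu\phi\,\partial^\mu\phi-e^{-2a\phi}F_{\mu\nu}F^{\mu\nu}\right),\qquad a>0. \label{action}\ee
We work with a magnetic charge $P>0$. The duality $(\phi,F)\to(-\phi,e^{-2a\phi}{*F})$ carries every statement over to an electric charge $|Q|=P$. Consider
\be ds^2=-e^{2U}dt^2+e^{-2U}dr^2+C^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad C^2=(r^2-m^2)e^{-2U},\qquad F_{\theta\varphi}=P\sin\theta, \label{ansatz}\ee
for $r>m>0$. We use two further radial coordinates, $\xi$ and $s$, given by
\be r=m\cosh\xi,\qquad e^{-s}=\tanh\frac\xi2=\sqrt{\frac{r-m}{r+m}}. \ee
In terms of $w=U-a\phi$ and $\chi=aU+\phi$, the field equations are
\be w_{ss}=(1+a^2)\frac{P^2}{m^2}e^{2w},\qquad \chi_{ss}=0,\qquad w_s^2+\chi_s^2-(1+a^2)\frac{P^2}{m^2}e^{2w}=1+a^2. \label{static}\ee
Coordinate subscripts on scalars denote derivatives.

{\it Charged solutions.-}Define
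\be b=\frac{1+\sqrt3a}{2},\qquad c=\frac{\sqrt3-a}{2},\qquad \kappa=\frac{2b}{1+a^2}. \ee
Notice that $b^2+c^2=1+a^2$, and that $\kappa>1$ exactly when $0<a<\sqrt3$. For $q>0$, let $H=1+q(1-e^{-2bs})$ and
\be U=-\frac s2-\frac{\ln H}{1+a^2},\qquad \phi=\frac{\sqrt3}{2}s+\frac{a\ln H}{1+a^2},\qquad P^2=(1+a^2)\kappa^2m^2q(1+q). \label{sol}\ee
To check \eqref{static}, set $\coth\sigma_0=1+2q$ and $\sigma=\sigma_0+bs$. Then $\chi=cs$ and
\be e^{w}=\frac{\sinh\sigma_0}{\sinh\sigma},\qquad (1+a^2)P^2e^{2w}=\frac{m^2b^2}{\sinh^2\sigma}, \label{sigma}\ee
from which the three equations follow. For $a=1/\sqrt3$ this is the reduced topological star, with $r_S=2mq$ and $r_B=2m(1+q)$ in the notation of \cite{DMP2}.

{\it Curvature and absence of horizons.-}The metric can be written as
\be ds^2=e^{2U}\left[-dt^2+n^2(d\xi^2+d\theta^2+\sin^2\theta\,d\varphi^2)\right],\qquad n=Ce^{-U}=2m\cosh^2\frac\xi2\;H^{2/(1+a^2)}. \label{conf}\ee
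It is asymptotically flat, and $g_{tt}\neq0$ for $r>m$. As $\xi\to0$, both $e^{2U}$ and $C^2$ vanish like $\xi$, and the curvature scalar $R=2\phi_\xi^2/C^2$ diverges like $\xi^{-3}$. Radial light rays obey $dt=\pm n\,d\xi$, so they leave the singularity and reach any radius in finite time. The singularity is therefore timelike and naked.

The exponents in \eqref{sol} were chosen so that $n$ has a finite positive limit at $\xi=0$. Time and the two angular directions then shrink at the same rate. This property will remove the surface terms at the singularity.

{\it Conserved charges.-}From $U\approx-M/r$ and $\phi\approx\Sigma/r$ we read off
\be M=m\left(\frac12+\kappa q\right)>0,\qquad \Sigma=m\left(\frac{\sqrt3}2+a\kappa q\right). \label{mass}\ee
The singularity also carries an invariant length $L$, defined by
\be \lim_{\xi\to0}\left|d\,e^{-\sqrt3\phi}\right|_g=\frac{3}{8L}. \label{L}\ee
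For \eqref{sol} its value is $L_m=m(1+q)^\kappa$. At fixed $P$, the parameter $q$ is a decreasing function of $m$, with $m\,dq/dm=-2q(1+q)/(1+2q)$. This gives
\be \frac{dM}{dm}=\frac m2\frac{d\ln L_m}{dm}=-\frac\zeta2,\qquad \zeta\equiv\frac{2(\kappa-1)q-1}{1+2q}. \label{zeta}\ee
We have $\zeta>0$ if and only if
\be 0<a<\sqrt3\qquad\text{and}\qquad q>q_*\equiv\frac{1+a^2}{2a(\sqrt3-a)}. \label{window}\ee

{\it Linear stability.-}We write $O_*(\xi^k)$ for a function that is $O(\xi^k)$, locally uniformly in $t$, and remains so under any number of derivatives by $\xi\partial_\xi$, $\partial_t$ and the angles. Consider a smooth solution of the linearized field equations in a given multipole. We call it {\it regular} if the components of $e^{-2U}\delta g_{\mu\nu}$, $\delta\phi$ and $\delta F_{\mu\nu}$, in the coordinates $t,\xi$ and smooth coordinates on the sphere, satisfy two conditions:
\begin{enumerate}
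\item[{\it i})] As $\xi\to0$, each is a function of $t$ and the angles plus $O_*(\xi^\epsilon)$, for some $0<\epsilon<1$.
\item[{\it ii})] As $r\to\infty$, each decays with its derivatives faster than any power of $r$, locally uniformly in $t$.
\end{enumerate}
The first condition keeps the perturbation small relative to the background. It does not prescribe any boundary value. The second covers localized disturbances, and also growing modes, which fall off exponentially. A {\it growing mode} is a regular solution proportional to $e^{\Omega t}$, with $\mathrm{Re}\,\Omega>0$, that is not pure gauge.

\medskip
\noindent{\bf Theorem 1.} {\it For the solution \eqref{sol}, the following statements hold.

(a) If $\zeta>0$, regular perturbations of every multipole and both parities have a conserved energy $E$, given by \eqref{E}. It is a sum of squares and vanishes only on pure gauge perturbations.

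(b) If $\zeta>0$, the evolution of data with compact support in $m<r<\infty$ extends to all times as a linear group that preserves $E$.

(c) A growing mode exists if and only if $\zeta<0$.}
\medskip

The next four sections give the proof.

{\it Reduction and gauge.-}By spherical symmetry, the equations for the radial coefficients of a multipole do not depend on the azimuthal number. It is therefore enough to treat axisymmetric perturbations. To any other real harmonic we assign the energy of the axisymmetric one with the same radial coefficients, and we add the energies of different harmonics.

For axisymmetric fields write
\be ds^2=e^{-2\psi}\gamma+e^{2\psi}(d\varphi+B)^2,\qquad F={\cal F}+dA\wedge(d\varphi+B),\qquad {\cal B}=dB, \ee
where the metric $\gamma$, the forms $B$ and ${\cal F}$, and the scalars $\Phi^I=(\psi,\phi,A)$ live on the space of $(t,\xi,\theta)$. The action becomes proportional to
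\be \int\sqrt{-\gamma}\left(R_\gamma-2G_{IJ}\,\partial\Phi^I\!\cdot\partial\Phi^J-e^{2\psi-2a\phi}{\cal F}^2-\tfrac14e^{4\psi}{\cal B}^2\right),\qquad G=d\psi^2+d\phi^2+e^{-2\psi-2a\phi}dA^2. \label{red}\ee
Let $\rho=m\sinh\xi\sin\theta$. The background has ${\cal F}=B=0$ and
\be \gamma=-\rho^2dt^2+e^{2\nu}(d\xi^2+d\theta^2),\qquad e^\nu=\rho n,\qquad \psi=\ln\rho-U,\qquad A=-P\cos\theta. \ee
From now on $i,j$ run over $(\xi,\theta)$, the operators $\nabla$ and $\Delta$ are flat, and integrals are over the half strip $\xi>0$, $0<\theta<\pi$, with measure $d\xi\,d\theta$. Notice that $\Delta\rho=0$.

The fields ${\cal F}$ and ${\cal B}$ enter \eqref{red} quadratically, so they decouple at first order. The two closed forms ${\cal F}-A{\cal B}$ and ${\cal B}$ are Maxwell fields with a static positive kinetic matrix. Their energy is
\be E_V=\int\frac1\rho\left(e^{2\psi-2a\phi}\|{\cal F}\|^2+\tfrac14e^{4\psi}\|{\cal B}\|^2\right),\qquad \|{\cal F}\|^2={\cal F}_{t\xi}^2+{\cal F}_{t\theta}^2+\frac{{\cal F}_{\xi\theta}^2}{n^2}. \ee
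The Poynting flux through a line of constant $\xi$ is proportional to
\be \frac{1}{\rho n^2}\left(e^{2\psi-2a\phi}{\cal F}_{t\theta}{\cal F}_{\xi\theta}+\tfrac14e^{4\psi}{\cal B}_{t\theta}{\cal B}_{\xi\theta}\right)=O(\xi^{\sqrt3a})+O(\xi^\epsilon). \ee
There is no flux through the axis or at infinity. So $E_V$, which is finite by {\it i}) and {\it ii}), is conserved. If it vanishes, then ${\cal F}=0$ and $B$ is exact, and a shift of $\varphi$ removes this part of the perturbation.

It remains to treat $(\gamma,\Phi)$. Smoothness of $\delta F$ makes $\delta A$ constant on each half axis. By {\it ii}) the two constants agree, and we set them to zero, so that $\delta A=O(\sin^2\theta)$. Let $\alpha$ and $\beta^i$ be the lapse and shift of $\gamma$. We fix the gauge in two steps.

First, the mean curvature of the slices of $\gamma$ is $\tau/\rho$, where
\be \tau=e^{-2\nu}\partial_i(e^{2\nu}\beta^i)-\tfrac12\gamma^{ij}\delta\dot\gamma_{ij}. \ee
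The gauge vector $T\partial_t$ changes $\beta^i$ by $-n^{-2}\partial_iT$, and it sets $\tau$ to zero if $\Delta(\rho T)=\rho n^2\tau$. The source is a finite sum of terms $\sin p\theta$ with $p\ge1$, whose coefficients are ${\rm const}+O_*(\xi^\epsilon)$ at fixed $t$. For each $p$ we take the solution for $\rho T$ that vanishes at $\xi=0$ and at infinity. Then $T$ is a polynomial in $\cos\theta$, it has the form $T_0+T_1\xi+O_*(\xi^{1+\epsilon})$ near the singularity, and it is $O(r^{-2})$ at large $r$.

Second, we remove the trace-free part of $\delta\gamma_{ij}$ with a spatial vector $X$, which leaves $\tau$ unchanged. Expand
\begin{align}
\tfrac12e^{-2\nu}(\delta\gamma_{\xi\xi}-\delta\gamma_{\theta\theta})&=\sum h_p\cos p\theta, & e^{-2\nu}\delta\gamma_{\xi\theta}&=\sum\tilde h_p\sin p\theta,\nonumber\\
X^\xi&=\sum X_p\cos p\theta, & X^\theta&=\sum\tilde X_p\sin p\theta .
\end{align}
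The sums are finite, so $X$ is smooth on the sphere. The conditions are
\be (\partial_\xi\mp p)(X_p\pm\tilde X_p)=-(h_p\pm\tilde h_p). \ee
For $p\ge1$ we integrate the equation with the upper sign from infinity. We integrate the other from $\xi=0$, choosing the constant so that $X_p(0)=0$. For $p=0$ we integrate $\partial_\xi X_0=-h_0$ from $X_0(0)=0$. At large $r$, the vector $X$ is a conformal Killing field of the strip up to rapidly decaying terms, and
\be X=\mu(t)\,\partial_\xi+\mu_1(t)\,e^{-\xi}(\cos\theta\,\partial_\xi-\sin\theta\,\partial_\theta)+O(r^{-2}). \label{X}\ee
The function $\mu$ will play the role of $\delta m/m$. Both steps preserve condition {\it i}), because $X^\xi$ vanishes at $\xi=0$ and $n$ has a positive limit there.

{\it Conserved energy.-}In this gauge $\delta\gamma_{ij}=2e^{2\nu}\delta\nu\,\delta_{ij}$. The Einstein equations of \eqref{red} read $R^\gamma_{\mu\nu}=2G_{IJ}\partial_\mu\Phi^I\partial_\nu\Phi^J$ to first order, and their normal-normal component gives $\Delta\delta\alpha=0$. Since $\delta\alpha/\rho$ is bounded and tends to $\mu$, we have $\delta\alpha=\mu\rho$. Define
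\be \Pi^I=\delta\dot\Phi^I-\beta^i\partial_i\Phi^I,\qquad S_{ij}=\partial_i\beta^j+\partial_j\beta^i-\delta_{ij}\,\nabla\!\cdot\!\beta . \ee
The scalar equations and the momentum constraint are (compare \cite{DG})
\be \rho n^2G_{IJ}\dot\Pi^J=-({\cal J}\delta\Phi)_I,\qquad \partial_j(\rho n^2S_{ij})=-4\rho n^2G_{IJ}\Pi^I\partial_i\Phi^J. \label{lin}\ee
The lapse perturbation drops out of the first equation because it only multiplies the background equation. Here ${\cal J}$ is the formally symmetric operator of the quadratic form
\be {\cal I}(v)=\int\rho\left[|\nabla v^\psi|^2+|\nabla v^\phi|^2+G_{AA}\left(|\nabla v^A|^2-4\eta A_\theta v^A_\theta+2\eta^2A_\theta^2\right)\right],\qquad \eta=v^\psi+av^\phi, \label{I}\ee
which is the second-order part of $\int\rho\,G_{IJ}\nabla\Phi^I\!\cdot\nabla\Phi^J$.

Let $Z=m\,\partial\Phi/\partial m$ be the derivative of the background at fixed $\xi$, $\theta$ and $P$. It satisfies ${\cal J}Z=0$ and $Z^A=0$. We split
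\be \delta\Phi=v+\mu Z. \ee
We need the behaviour of these fields at the two ends of the strip.

Near the singularity, $\tau=0$ reads $\partial_i(e^{2\nu}\beta^i)=2e^{2\nu}\delta\dot\nu$. Since $e^{2\nu}\sim\xi^2$ and $\beta$ is bounded, integration gives $\beta^\xi=O(\xi)$. Together with {\it i}), this yields
\be v,\ Z,\ \Pi,\ v^A_\xi=O(1),\qquad S_{ij},\ v_\xi,\ Z_\xi=O(\xi^{\epsilon-1}),\qquad \rho\,G_{AA}\sin\theta=O(\xi^{\sqrt3a}). \label{near}\ee

At large $r$, the perturbation is the gauge transformation generated by $(T,X)$, up to rapidly decaying terms. The vector $X$ drops out of $\Pi$ and $S_{ij}$, so
\be \Pi,\ S_{ij}=O(r^{-4}),\qquad \beta=O(1),\qquad v,\ \nabla v,\ Z_\xi,\ Z^\phi=O(r^{-1}),\qquad \rho n^2=O(r^3). \label{far}\ee
From $U=-Ms/m+O(s^2)$ and \eqref{zeta} we obtain
\be \psi_\xi=1-\frac Mms+O(s^2),\qquad Z^\psi=1-\left(\frac Mm+\frac\zeta2\right)s+O(s^2). \ee
The term $\mu_1$ in \eqref{X} contributes only $O(s^2)$ to $X\cdot\nabla\psi$, because $\psi_\theta=\cot\theta$. Hence
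\be v^\psi=\tfrac12\zeta\mu s+O(s^2),\qquad \lim_{\xi\to\infty}\int_0^\pi\rho\,v^\psi_\xi\,d\theta=-m\zeta\mu, \label{flux}\ee
where we used $\rho\,\partial_\xi=-m\sin\theta\,\partial_s$. All these estimates can be differentiated in $t$.

Now define the kinetic energy
\be K=\int\rho n^2\left(G_{IJ}\Pi^I\Pi^J+\tfrac18S_{ij}S_{ij}\right). \ee
Both $K$ and ${\cal I}(v)$ are finite by \eqref{near} and \eqref{far}. Using the first equation in \eqref{lin} and the time derivative of the second, we find
\be \tfrac12\dot K=-\int(\dot v+\dot\mu Z)\cdot{\cal J}v+\tfrac14\int\partial_j\left(\rho n^2\dot S_{ij}\beta^i\right). \ee
The flux in the last integral is $O(\xi^\epsilon)$ at the singularity, $O(r^{-1})$ at infinity and zero on the axis, so that integral vanishes.

We integrate the first term by parts. The surface terms vanish on the axis, where $\rho=0$ and $v^A=O(\sin^2\theta)$. At the singularity they are $O(\xi^\epsilon)+O(\xi^{\sqrt3a})$. At infinity only $\rho Z^\psi v^\psi_\xi$ survives. Since ${\cal J}Z=0$, equation \eqref{flux} gives
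\be \int\dot v\cdot{\cal J}v=\frac12\frac{d}{dt}{\cal I}(v),\qquad \int Z\cdot{\cal J}v=m\zeta\mu. \ee
Therefore the quantity
\be E=K+{\cal I}(v)+m\zeta\mu^2+E_V \label{E}\ee
is conserved, for all $a>0$ and $q>0$.

{\it Positivity.-}Introduce
\be \hat\sigma=\eta\tanh\sigma,\qquad \hat\chi=v^\phi-av^\psi,\qquad \hat Y=v^A/P. \ee
We claim that
\be (1+a^2)\,{\cal I}(v)=\int\left[\rho\left(|\nabla\hat\sigma|^2+|\nabla\hat\chi|^2\right)+\frac{(\rho\hat\sigma_\xi+mb\hat Y_\theta)^2+(\rho\hat\sigma_\theta-mb\hat Y_\xi)^2}{\rho\sinh^2\sigma}\right]. \label{squares}\ee
By \eqref{sigma} and \eqref{I}, the integrand on the left is
\be \rho\left(|\nabla\eta|^2+|\nabla\hat\chi|^2\right)+\frac{m^2b^2}{\rho\sinh^2\sigma}\left(|\nabla\hat Y|^2-4\eta\hat Y_\theta\sin\theta+2\eta^2\sin^2\theta\right). \ee
Substitute $\eta=\hat\sigma\coth\sigma$ and use $\rho\sigma_\xi=-mb\sin\theta$. The left integrand minus the right one is then
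\be mb\,\partial_\xi\!\left(\frac{\hat\sigma^2\coth\sigma\sin\theta-2\hat\sigma\hat Y_\theta}{\sinh^2\sigma}\right)+mb\,\partial_\theta\!\left(\frac{2\hat\sigma\hat Y_\xi}{\sinh^2\sigma}\right). \ee
This integrates to zero, because $\sigma\to\infty$ at the singularity, $\hat\sigma\to0$ at infinity and $\hat Y=0$ on the axis. So \eqref{squares} holds, and $E$ is a sum of squares whenever $\zeta\ge0$. Each square is then bounded for all time by the initial energy, with no constant depending on the multipole.

Suppose that $\zeta\geq0$ and $E=0$. Then \eqref{squares} and the decay of $v$ give $v=0$. Next, $\Pi^A=0$ gives $\beta^\theta=0$, and $S_{ij}=0$ together with $\beta^\xi=O(\xi)$ gives $\beta^\xi=0$. Then $\Pi^\psi=0$ gives $\dot\mu=0$.

If $\zeta>0$, we also have $\mu=0$, and so $\delta\Phi=\delta\alpha=0$. The Hamiltonian constraint reduces to $\Delta\delta\nu=0$. Smoothness on the axis requires $\delta\nu=2\delta\psi=0$ and $\partial_\theta\delta\nu=0$ there, so $\delta\nu$ vanishes everywhere. The original perturbation was pure gauge, which proves (a).

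The gauge fixing is linear and commutes with time translations. For the real and imaginary parts of a growing mode, $E$ and $\mu$ therefore tend to zero as $t\to-\infty$. If $\zeta\ge0$, the argument above gives $E=\mu=0$, and the mode is pure gauge. So there are no growing modes for $\zeta\ge0$.

For (b) we follow Wald's approach to dynamics on singular static spacetimes \cite{Wald}. Let ${\cal D}$ be the space of smooth solutions defined near $t=0$ that have compact spatial support in $m<r<\infty$. Every smooth compactly supported solution of the linearized constraints generates one, by local evolution in harmonic gauge. These solutions are regular, and the derivation of \eqref{E} is local in time. Conservation of $E$ thus says that $\partial_t$ is antisymmetric on ${\cal D}$.

Divide ${\cal D}$ by the null space of $E$ and complete it. Time reflection is an isometry that anticommutes with $\partial_t$. So $\partial_t$ consists of a densely defined operator ${\cal O}$ from even to odd elements, and a densely defined restriction of $-{\cal O}^*$ from odd to even elements. In particular ${\cal O}$ is closable. The operator with blocks $\overline{\cal O}$ and $-{\cal O}^*$ is a skew-adjoint extension of $\partial_t$. By Stone's theorem it generates a group that preserves $E$. This group agrees with the local evolution until the wave reaches the singularity, which proves (b).

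{\it Radial instability.-}It remains to find a growing mode for $\zeta<0$. The background obeys $C_{rr}=-C\phi_r^2\le0$ and $C_r\to1$ at infinity, so $C$ is increasing and can be used as a coordinate. Write
\be ds^2=-e^{2\omega}Ndt^2+\frac{dC^2}{N}+C^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad k=C\phi_C,\qquad W=\frac{P^2e^{-2a\phi}}{C^2}. \ee
Up to terms quadratic in time derivatives, the spherical field equations are
\be (CN)_C=1-W-Nk^2,\qquad \omega_C=\frac{k^2}{C},\qquad \dot N=-2Nk\dot\phi,\qquad \frac{C^2\ddot\phi}{e^{2\omega}N^2}=Ck_C+\frac{k(1-W)+aW}{N}. \label{sph}\ee
Let $u=\delta\phi$ at fixed $C$. The linearization of the first equation says that
\be Ce^\omega(\delta N+2Nku) \label{const}\ee
is independent of $C$. Thus $\delta N=-2Nku$ and $\delta\omega=-2\int_C^\infty ku_C\,dC$ solve the first three equations. The fourth becomes a master equation of the type used in \cite{BK,Bronnikov},
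\be n^2\ddot u=\partial_r\left[(r^2-m^2)u_r\right]+2\left[k^2-W(k-a)^2\right]u. \label{master}\ee

We construct a static solution of \eqref{master} by varying \eqref{sol}, including the symmetry $\phi\to\phi+\phi_\infty$, $P\to e^{a\phi_\infty}P$. Take
\be \delta\phi_\infty=1-2(\kappa-1)q,\qquad \delta q=2(\sqrt3-a)q(1+q),\qquad \frac{\delta m}{m}=-\sqrt3+2(a\kappa-\sqrt3)q. \ee
Substitution in \eqref{sol} and \eqref{mass} gives $\delta P=0$ and $\delta M+\Sigma\,\delta\phi_\infty=0$. The constant \eqref{const}, evaluated at infinity, is $-2(\delta M+\Sigma\,\delta\phi_\infty)$, so it vanishes. The variation therefore gives a static solution $u_0$ of \eqref{master}. Since $k\to-\sqrt3$ at the singularity,
\be u_0(m)=\delta\phi_\infty+\sqrt3\,\frac{\delta m}{m}+\frac{(a+\sqrt3)\,\delta q}{(1+a^2)(1+q)}=-2,\qquad u_0(\infty)=-(1+2q)\zeta. \ee

If $\zeta<0$, then $u_0$ vanishes at some $r_0$. Consider the function equal to $u_0$ for $r<r_0$ and to zero beyond. It makes the quadratic form
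\be \int_m^\infty\left\{(r^2-m^2)u_r^2-2\left[k^2-W(k-a)^2\right]u^2\right\}dr \ee
vanish. It has a corner at $r_0$, so it is not a minimizer, and the form takes negative values.

Near $\xi=0$, the operator in \eqref{master} is a two-dimensional radial Laplacian with a potential $O(1)+O(\xi^{\sqrt3a-1})$, which is milder than $\xi^{-2}$. At infinity the potential decays. The essential spectrum is thus $[0,\infty)$, and there is a negative eigenvalue $-\Omega^2$. Its eigenfunction decays exponentially. Finiteness of the form excludes the logarithmic solution at $\xi=0$, so $u=u(m)+O_*(\xi^\epsilon)$. The same behaviour follows for $\delta N/N$ and $\delta\omega$, while $\delta F=0$. The mode is not pure gauge, since $\delta\phi$ at fixed $C$ is gauge invariant. This completes the proof of Theorem 1.

The singly charged, asymptotically flat solutions of \cite{Goulart} do not have this stability property. In the magnetic frame they obey \eqref{master} with $a=1$ and with $r^2+l^2$ in place of $r^2-m^2$. At their singularity $r_S$, the function $C^2$ has a simple zero and $\phi-\ln C$ is analytic. So $k-1$ vanishes there, $W$ has a double pole, and $r_S$ is an ordinary point of the mode equation. For every $\Omega>0$, the solution that decays at infinity then gives a perturbation growing like $e^{\Omega t}$, with $u$, $\delta N/N$ and $\delta\omega$ bounded. Only an additional boundary condition could exclude these modes.

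{\it Nonlinear mass bound.-}We now consider deformations of finite size. Take smooth axisymmetric maximal initial data for \eqref{action}, with magnetic charge $P$ and with a metric in Brill form,
\be dl^2=e^{-2U}m^2\sinh^2\xi\left[e^{2\Gamma}(d\xi^2+d\theta^2)+\sin^2\theta\,(d\varphi+B)^2\right], \label{brill}\ee
for some $m>0$. Smoothness gives $\Gamma=0$ on the axis. Write $A=PY$, with $Y=-1$ at $\theta=0$ and $Y=1$ at $\theta=\pi$. In this section a hat denotes the difference between a field and its value in the static solution with the same $m$ and $P$.

We assume that $\hat U$, $\hat\phi$ and $\Gamma$ satisfy condition {\it i}), that $Y_\theta$ is bounded, and that \eqref{L} holds with a constant $L$. At infinity we assume that $U$, $\phi$, $\Gamma$, $B_i$ and their derivatives in $\xi$ and $\theta$ are $O(1/r)$. We define $w$ and $\chi$ as before, and define $\sigma>0$ by \eqref{sigma}.

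\medskip
\noindent{\bf Theorem 2.} {\it Such data satisfy
\be M_{\rm ADM}\ \ge\ V(m)+\frac D4,\qquad V(m)=M(m)+\frac m2\ln\frac{L}{L_m}, \label{bound}\ee
where $M(m)$ is the static mass at charge $P$, and
\be D=\frac1{1+a^2}\int\left[\rho\left(|\nabla\hat\sigma|^2+|\nabla\hat\chi|^2\right)+\frac{(\rho\sigma_\xi+mbY_\theta)^2+(\rho\sigma_\theta-mbY_\xi)^2}{\rho\sinh^2\sigma}\right]\ge0. \ee
Suppose that $L=L_{m_1}$ for a solution with $\zeta>0$, and let $m_2>m_1$ be the other root of $L_m=L$. Then all data with $m\le m_2$ have $M_{\rm ADM}\ge M(m_1)$, with equality only for that static solution. Data with $m=m_2$ have $M_{\rm ADM}\ge M(m_2)>M(m_1)$.}
\medskip

To prove this, set $\psi=\ln\rho-U$ and $\nu=\ln(m^2\sinh^2\xi\sin\theta)-2U+\Gamma$. The scalar curvature of \eqref{brill} is $-2e^{2\psi-2\nu}(\Delta\nu+|\nabla\psi|^2)$ minus a nonnegative term quadratic in $dB$. On a maximal slice, the Hamiltonian constraint therefore implies
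\be -\Delta\nu\ \ge\ G_{IJ}\nabla\Phi^I\!\cdot\nabla\Phi^J. \ee
Multiplying by $\rho$ and using $|\nabla s|^2=1/\sinh^2\xi$, we obtain
\be \partial_i\left(2\rho\,\partial_iU-\rho\,\partial_i\Gamma+\Gamma\partial_i\rho\right)\ \ge\ \frac{1}{1+a^2}\left[\rho|\nabla w|^2+\rho|\nabla\chi|^2+\frac{m^2b^2|\nabla Y|^2}{\rho\sinh^2\sigma}\right]-\rho|\nabla s|^2. \label{ineq}\ee
We integrate over a finite range of $\xi$ and let the ends tend to $0$ and $\infty$. On the left, the flux at infinity is the ADM surface integral $4M_{\rm ADM}$, and there is no flux through the axis. The left side gives
\be 4M_{\rm ADM}-2m-m\int_0^\pi\Gamma|_{\xi=0}\sin\theta\,d\theta. \label{left}\ee

On the right we use $\nabla w=-\coth\sigma\,\nabla\sigma$ to write
\begin{align}
\rho|\nabla w|^2+\frac{m^2b^2|\nabla Y|^2}{\rho\sinh^2\sigma}={}&\rho|\nabla\sigma|^2+\frac{(\rho\sigma_\xi+mbY_\theta)^2+(\rho\sigma_\theta-mbY_\xi)^2}{\rho\sinh^2\sigma}\nonumber\\
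&+2mb\left[(\coth\sigma)_\xi Y_\theta-(\coth\sigma)_\theta Y_\xi\right].
\end{align}
The last term integrates to $4mb(\coth\sigma_0-1)=8mbq$. Next, $\sigma=\sigma_0+bs+\hat\sigma$ and $\chi=cs+\hat\chi$ give
\be \rho\left[|\nabla\sigma|^2+|\nabla\chi|^2-(1+a^2)|\nabla s|^2\right]=\rho\left(|\nabla\hat\sigma|^2+|\nabla\hat\chi|^2\right)-2m\sin\theta\,\partial_\xi(b\hat\sigma+c\hat\chi). \ee
At $\xi=0$ we have $\hat\sigma=-\hat w$, and hence $2(b\hat\sigma+c\hat\chi)=(1+a^2)(\sqrt3\hat\phi-\hat U)$. So the right side of \eqref{ineq} gives
\be D+4m\kappa q+m\int_0^\pi(\sqrt3\hat\phi-\hat U)|_{\xi=0}\sin\theta\,d\theta. \label{right}\ee
Finally, \eqref{L} says that $\sqrt3\hat\phi-\hat U+\Gamma=\ln(L/L_m)$ at $\xi=0$. Comparing \eqref{left} with \eqref{right} proves \eqref{bound}.

By \eqref{zeta}, $V'(m)=\frac12\ln(L/L_m)$. For $0<a<\sqrt3$, the function $L_m$ decreases until $q=q_*$ and then increases without bound. So $V$ decreases on $(0,m_1)$ and increases on $(m_1,m_2)$, with $V(m_1)=M(m_1)$ and $V(m_2)=M(m_2)$. This gives the stated inequalities.

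If $m\le m_2$ and $M_{\rm ADM}=M(m_1)$, then $m=m_1$ and $D=0$, so $U$, $\phi$ and $Y$ take their static values. All the nonnegative terms dropped from the constraint vanish as well. Then $\Gamma$ is harmonic with zero boundary values, so it vanishes. This completes the proof.

It follows that a continuous family of such data, starting at the stable solution with $P$ and $L$ fixed, cannot reach $m=m_2$ unless its mass rises by at least $M(m_2)-M(m_1)$. Below this barrier, the deformation is controlled by $D\le4[M_{\rm ADM}-M(m_1)]$. Notice also that the second-order expansion of $V+D/4$ is $({\cal I}+m\zeta\mu^2)/4$ with $\mu=\delta m/m$, in agreement with \eqref{E}.

{\it Comment on weak gravity conjecture.-}The weak gravity conjecture \cite{WGC} requires states whose charge-to-mass ratio is at least that of an extremal black hole. In the present theory this means $Q^2\ge(1+a^2)M^2$ \cite{GM}. Goulart \cite{Goulart} suggested that stability might remove the naked singularities that violate such a bound. This is true for the family \eqref{sol}. The ratio
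\be \frac{(1+a^2)M^2}{Q^2}=\frac{(1+2\kappa q)^2}{4\kappa^2q(1+q)} \ee
increases from $(2\kappa-1)/\kappa^2$ to $1$ as $q$ runs from $q_*$ to infinity. So every stable member is strictly overcharged. For $a=1$ we have $q_*=(1+\sqrt3)/2$, and there is exactly one solution with $\zeta>0$ for each mass and charge in the range
\be 4\sqrt3-6<\frac{2M^2}{Q^2}<1. \ee

{\it Discussion.-}We draw three conclusions. {\it i.} The theory \eqref{action} with $a=1$ contains naked singularities of positive mass that pass the full linear stability test. Linear instability therefore cannot be the general reason for their absence. {\it ii.} The threshold of stability is the minimum of the mass at fixed charge. For $a=1/\sqrt3$ it is $r_B=2r_S$, which agrees with \cite{SM,Bena}. {\it iii.} In axial symmetry, the energetic stability persists at finite amplitude up to an explicit barrier.

The results have definite limits. The linear bounds are in the energy norm, and we have not proved decay, nor uniqueness or pointwise regularity of the extension in Theorem 1(b). Perturbations that change the exponents of the singularity diverge like $\ln\xi$ and lie outside the regular class. Theorem 2 concerns initial data and is not a global existence theorem. Dyonic solutions are not covered. Finally, we have not shown that these singularities form from regular data, which a counterexample to weak cosmic censorship would require.

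\end{document}
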